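\documentclass[leqno]{article}
\usepackage{latexsym,amsmath,amsfonts,amssymb,amsthm}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\e{\epsilon}
\def\Y{\mathbb Y}
\def\T{\mathbb T}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bs{\backslash}
\def\qed{\hfill$\Box$\bigskip}
\def\nd{\noindent Proof. }
\def\dv{\operatorname{div}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{pro}[equation]{Proposition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{rem}[equation]{Remark}
\begin{document}

\centerline{\Large\textbf{Minimal sets with the boundary of a $\T$ set,}}
\smallskip
\centerline{\Large\textbf{and a stationary counterexample}}

\vskip 1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\large\textbf{Abstract.}}
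\bigskip

We prove that a $\T$ set is the only Almgren minimal set in a ball that has its boundary, with no assumption of closeness, topology or boundary regularity. This answers a question of Liang. The same holds for the edges of a regular tetrahedron, which removes the extra hypothesis from a theorem of Caselli and Lihn. On any tetrahedron whose dihedral angles are less than $120^\circ$, every minimal set that touches the six edges has a point of type $\T$. In the opposite direction, we construct a stationary film in the whole of $\R^3$, with two different surface tensions, which looks like a weighted $\T$ set at infinity and has no point of type $\T$. Its topology is that of the classical potential counterexample.

\setcounter{section}{-1}
\section{Introduction}

This paper is about conditions that force a two-dimensional minimal set in $\R^3$ to contain a point of type $\T$, or to be a $\T$ set. We fix a $\T$ set $T$, the cone over the edges of a regular tetrahedron centered at $0$. By Taylor's theorem \cite{Ta}, a minimal set is locally a $C^1$ version of a plane, of a $\Y$ set (three half planes meeting at $120^\circ$), or of $T$.

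We shall prescribe two kinds of boundaries.

\begin{defn}[Frames]
Let $D\subset\R^3$ be compact and convex, with $0$ in its interior $D^\circ$, and let $\Gamma\subset\partial D$.

1) $(D,\Gamma)$ is a symmetric frame if $D$ is invariant under the 24 symmetries of $T$, $\Gamma=T\cap\partial D$, and the six open edges of $\Gamma$ are $C^\infty$ arcs.

2) $(D,\Gamma)$ is a straight frame if $D$ is any tetrahedron, placed with its incenter at $0$, and $\Gamma$ is its 1-skeleton.
\end{defn}

\begin{defn}[Minimal sets bounded by a frame]\label{def}
Let $E\subset D$ be compact, with $E\cap\partial D\subset\Gamma$ and $H^2(E)<\infty$. Suppose that $E$ is reduced, that is, $H^2(E\cap B(x,r))>0$ for $x\in E$ and $r>0$. We call $E$ a minimal set bounded by $\Gamma$ if $H^2(E)\le H^2(\varphi(E))$ whenever $\varphi:\R^3\to\R^3$ is Lipschitz and, for some compact convex $K\subset D^\circ$, $\varphi(K)\subset K$ and $\varphi=id$ outside $K$. We say that $E$ spans $\Gamma$ if it has at least one point on each open edge.
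\end{defn}

Topology alone does not produce a $\T$ point. There is a set $E_0$, made of a punctured torus and two discs, which has the boundary of $T$ and only singularities of type $\Y$. It goes back to Hardt; see \cite{LM}, \cite{BPP} and Section 19 of \cite{DJT}. Liang proved that a minimal set which is very close to $T$ in a ball, and has no $\T$ point, must have knotted $\Y$ curves (\cite{Li}, Proposition 2.10 and Corollary 2.14). Caselli and Lihn recently showed that knots make no difference: closeness to $T$ in a ball gives a $\T$ point (\cite{CL}, Theorem 1.1), and hence all minimal sets in $\R^3$ are cones.

Less is known when closeness is dropped. In Section 4 of \cite{Li}, Liang asks whether $T\cap\overline B(0,1)$ is the only minimal set with boundary $T\cap\partial B(0,1)$, and shows that any other one has a definitely smaller measure. For the edges of the regular tetrahedron, Theorem A of \cite{CL} gives uniqueness among sets that are $C^1$ versions of $T$ near the whole boundary, vertices included. The removal of that hypothesis is left open there. We settle both questions.

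\begin{thm}\label{A}
Let $(D,\Gamma)$ be a symmetric frame. The only minimal set that is bounded by $\Gamma$ and spans $\Gamma$ is $T\cap D$.
\end{thm}

For $D=\overline B(0,1)$ this is the answer to Liang's question. When $D$ is a cube, $\Gamma$ is the 1-skeleton of a regular tetrahedron, whose convex hull meets $\partial D$ only along $\Gamma$. So the theorem also covers sets that are allowed to touch the faces of the tetrahedron. The spanning condition is needed, because of the minimal discs bounded by three edges.

Next we find $\T$ points in sets that are not assumed to be near any cone.

\begin{thm}\label{B}
Let $(D,\Gamma)$ be a straight frame whose dihedral angles are less than $2\pi/3$. Every minimal set that is bounded by $\Gamma$ and spans $\Gamma$ has a point of type $\T$ in $D^\circ$.
\end{thm}

Theorem \ref{A} also shows that, in the results of \cite{Li} and \cite{CL}, it is enough to control the set on one sphere.

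\begin{cor}\label{C}
There is $\delta>0$ with the following property. Let $\Psi$ be a smooth diffeomorphism of $\partial B(0,1)$ with $\|\Psi-id\|_{C^2}<\delta$. Then every minimal set in $\overline B(0,1)$ that is bounded by $\Psi(T\cap\partial B(0,1))$ and spans it has a point of type $\T$.
\end{cor}

One would like to replace minimality by stationarity in such statements; see \cite{CES} for the role of this question in regularity theory. We show that this is impossible if the faces may have unequal tensions. For $0<s<1/\sqrt2$ and $c=\sqrt{1-2s^2}$, let
\be\label{Ts} T_s=\{cx_3=s|x_2|-s|x_1|\}\cup\{x_1=0,\ cx_3\ge s|x_2|\}\cup\{x_2=0,\ cx_3\le -s|x_1|\},\ee
with weight $1$ on the first set and weight $2s$ on the other two. This cone is a linear image of $T$, and $T_{1/2}$ is a $\T$ set. It is the set where $\max_i p_i\cdot x$ is attained more than once, for the four points $p_i=(\pm s,0,c/2)$, $(0,\pm s,-c/2)$, and its weights are the $|p_i-p_j|$. Hence it minimizes the weighted measure among separating sets \cite{LM}.

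\begin{thm}\label{D}
For some $s\in(1/2,1/\sqrt2)$ there is a closed set $M=\Sigma\cup W_1\cup W_2\subset\R^3$, with the topology of $E_0$, such that:

1) $\Sigma$ is a torus minus a point, and is a smooth minimal surface outside two disjoint analytic curves $\gamma_1,\gamma_2$;

2) $W_1,W_2$ are disjoint planar regions with $\partial W_i=W_i\cap\Sigma=\gamma_i$, and three smooth sheets meet at positive angles along $\gamma_i$;

3) with weight $1$ on $\Sigma$ and $2s$ on $W_1\cup W_2$, $M$ is a stationary varifold in $\R^3$;

4) $r^{-1}M$ converges to $T_s$, as a varifold, when $r\to\infty$.
\end{thm}

Part I contains the proofs of the first three results, and Part II the construction of $M$. We do not decide whether a stationary example exists for equal tensions, nor whether Theorem \ref{A} holds for convex sets $D$ without symmetry.

\medskip
\noindent\textbf{Some useful notation}

$B(x,r)$ is an open ball, and $H^k$ is the $k$-dimensional Hausdorff measure;

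$S_1,\dots,S_4$ are the components of $\partial D\bs\Gamma$, and $a_i$ is the vertex opposite to $S_i$;

$\Gamma_{ij}$ is the open edge between $S_i$ and $S_j$, and $d(x)=\operatorname{dist}(x,\Gamma)$;

$\nabla_E$ and $\dv_E$ are the gradient and the divergence along $E$.

\part{Uniqueness, and existence of a point of type $\T$}

\section{Introduction}

In this part $(D,\Gamma)$ is a symmetric or straight frame, and $E$ is a minimal set bounded by $\Gamma$. Each triangle $\partial S_i$ bounds a minimal disc $F_i$. If two of the $S_i$ can be joined in $D\bs E$, the measure of $E$ is at most that of the two other discs (Section 3). If $E$ spans $\Gamma$, its measure is more than half that of the four discs (Section 4).

For the regular tetrahedron, and for a set that is regular up to the boundary, this comparison is the one in the appendix of \cite{CL}. The new points are the curved barriers, and a proof of the lower bound which uses only blow-up limits at almost every point of $\Gamma$.

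We use the following results of Allard (\cite{AlB}, 3.4, 3.5, 5.1 and Section 4). Let $L$ be a smooth arc, closed in an open set $U$. Let $V$ be an integral 2-varifold of finite mass in $U$, with no mass on $L$, which is stationary in $U\bs L$. Let $p\in L$ lie in its support.

\smallskip
(A1) The mass of $B(p,r)$ is at least $c_0r^2$ for $r\le r_0$, where $c_0,r_0>0$ depend only on $\operatorname{dist}(p,\partial U)$ and on $C^2$ bounds for $L$. Every sequence of blow-ups at $p$ has a subsequence that converges to a nonzero integral cone, stationary outside the tangent line to $L$.

(A2) If this cone lies in a wedge of angle less than $\pi$ whose edge is the tangent line, it is a finite sum $\sum m_kH_k$ of half planes bounded by that line, with integers $m_k\ge1$.

(A3) If at a small scale $V$ is close enough to one such half plane with multiplicity one, then near $p$ it is a smooth minimal graph with boundary $L$, which is $C^1$ close to the half plane.

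\smallskip
We also use the strong maximum principle of \cite{SW}: if the support of a stationary varifold lies on one side of a smooth minimal surface and touches it, then it contains a neighborhood of the contact point in that surface.

\section{Deformations and barriers}

The first lemma is a standard cut-off argument.

\begin{lem}\label{glob}
If $f:\R^3\to\R^3$ is Lipschitz and fixes each point of $\Gamma$, then $H^2(E)\le H^2(f(E))$.
\end{lem}

\nd After composing with the nearest point projection, we may assume that $f$ takes values in $D$. Fix a smooth nondecreasing function $\zeta$ with $\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[2,\infty)$. The set $E\cap\{d\ge\e\}$ is compact in $D^\circ$. Take a smooth $\eta:\R^3\to[0,1]$, equal to $1$ on this set and supported in $tD$, for some $t\in(1-\e,1)$. The map
$$\varphi(x)=x+\eta(x)\,\zeta(d(x)/\e)\,\big((1-\e)f(x)-x\big)$$
is allowed in Definition \ref{def}, with $K=tD$. On $E$ the factor $\eta$ can be omitted, and $|(1-\e)f(x)-x|\le C\e$ when $d(x)\le2\e$. So $\varphi$ is $C$-Lipschitz on $E\cap\{d\le2\e\}$, and
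$$H^2(E)\le H^2(f(E))+C^2H^2(E\cap\{d\le2\e\}).$$
The last term tends to $0$ with $\e$.\qed

Thus $E$ is Almgren minimal in $\R^3\bs\Gamma$. It is rectifiable, and $H^2(E\cap B(x,r))\le Cr^2$ for $r\le d(x)/10$ (see \cite{DS}). For $p\in\Gamma$, the set $B(p,r)\cap\{2^{-k-1}r<d\le2^{-k}r\}$ is covered by $C2^k$ such balls, of radius $2^{-k}r/20$. Summing over $k\ge0$, we get
\be\label{up} H^2(E\cap B(p,r))\le Cr^2\quad\mbox{for }p\in\Gamma,\ r>0.\ee
Lemma \ref{glob} with $f=id+tX$, and the area formula, give
\be\label{stat} \int_E\dv_EX\,dH^2=0\quad\mbox{for every Lipschitz field $X$ that vanishes on }\Gamma.\ee

We now define the discs $F_i$. For a straight frame $F_i$ is the face $\overline{S_i}$.

For a symmetric frame, set $v_i=-a_i/|a_i|$. The component of $\R^3\bs T$ that contains $S_i$ is
$$\Omega_i=\{x:\ v_i\cdot x>v_j\cdot x\mbox{ for all }j\ne i\}.$$
Its closure is the convex cone generated by the $-v_j$, $j\ne i$, and its three walls lie in planes of symmetry of $D$. We claim that
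\be\label{N} \mbox{at each $p\in\overline{S_i}$, $D$ has an outer unit normal $N\in\overline{\Omega_i}$, and $N\cdot v_i\ge\tfrac13$.}\ee
Indeed, average an outer normal over the symmetries that fix $p$. The result $N$ is nonzero, since $N\cdot p>0$, and it lies in each plane of symmetry through $p$. If $\rho$ is the reflection in another plane of symmetry, then $N\cdot(p-\rho p)\ge0$, so $N$ lies on the same closed side as $p$. Hence $N\in\overline{\Omega_i}$. The inequality follows from $-v_j\cdot v_i=\frac13$.

By (\ref{N}), $p+tv_i\notin D$ for $p\in\overline{S_i}$ and $t>0$. So a point of $D^\circ\cap\Omega_i$ that moves in the direction $-v_i$ reaches $\partial\Omega_i$ without leaving $D$. Let $R:\R^3\to T$ be the piecewise linear retraction that projects each $\overline{\Omega_i}$ onto $\partial\Omega_i$ along $v_i$, as in Section 4 of \cite{Li}. We have shown that
\be\label{ret} R(D)=T\cap D.\ee
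In particular $D\cap\partial\Omega_i$ and the convex set $D\cap\overline{\Omega_i}$ have the same projection on $v_i^\perp$. So $\partial S_i$ is a graph, in the direction $v_i$, over a convex curve. Through each of its points passes a plane below it (a wall) and a plane above it (given by (\ref{N})), with bounded slopes. By the Hilbert--Haar theorem, $\partial S_i$ bounds a unique Lipschitz minimal graph $F_i$, and $F_i$ is smooth up to the open edges (see \cite{GT}, Chapters 12 and 13). By the maximum principle, $F_i\subset D$ and $F_i\bs\partial S_i\subset\Omega_i$. The four $F_i$ are congruent.

For both kinds of frames we set
$$A=\sum_{i=1}^4H^2(F_i).$$

\begin{lem}\label{bar}
Let $p\in\Gamma_{ij}$. There are orthonormal vectors $N,e$, normal to $\Gamma_{ij}$ at $p$, and an angle $\beta\in(0,\pi/2)$, such that:

1) $p\cdot e=0<p\cdot N$, and the outer conormals of $F_i$ and $F_j$ at $p$ are $\cos\beta\,N\mp\sin\beta\,e$;

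2) if $p\in E$, every blow-up limit of $E$ at $p$ is a nonzero sum $\sum m_kH_k$ of half planes, whose outer conormals are $\nu_k=\cos\theta_k\,N+\sin\theta_k\,e$ with $|\theta_k|\le\beta$.

Moreover $E$ lies on one side of each $F_i$, and contains $F_i$ if it meets $F_i\bs\partial S_i$.
\end{lem}

\nd For a straight frame, let $2\beta$ be the dihedral angle, $N$ the outer bisector, and $e$ the normal to the bisecting plane. This plane contains the incenter $0$. Since $E\subset D$, the lemma follows from (A1), (A2) and the strong maximum principle.

Let the frame be symmetric. We first show that
\be\label{above} E\cap(F_i+tv_i)=\emptyset\quad\mbox{for all }t>0.\ee
Otherwise take the largest $t$ for which the two sets meet. The surface $F_i+tv_i$ lies in $\Omega_i$, so it misses $\Gamma$, and its boundary is outside $D$. By the strong maximum principle and connectedness, it is contained in $E$. This contradicts $E\subset D$. The same principle at $t=0$ gives the last sentence of the lemma.

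Let $e$ be the unit normal to the wall through $p$ that points into $\Omega_i$. Let $N$ be the normal in (\ref{N}); it lies in the wall. The functions $N\cdot x$ and $-e\cdot x$ are harmonic and nonconstant on $F_i$, and they are maximal at $p$. By Hopf's lemma, the outer conormal of $F_i$ is $\cos\beta\,N-\sin\beta\,e$ with $0<\beta<\pi/2$. Reflection in the wall gives that of $F_j$.

A blow-up limit of $E$ lies in $\{N\cdot x\le0\}$. By (\ref{above}) it avoids the open wedge between the tangent half plane of $F_i$ and the direction $v_i$. Since $v_i\cdot N>0$ and $v_i\cdot e>0$, this wedge contains $e$. The same holds for $F_j$ and $-e$. What remains is the wedge of angle $2\beta$ between the two tangent half planes, and (A2) applies.\qed

\begin{lem}\label{whole}
If $E$ spans $\Gamma$, then $\Gamma\subset E$.
\end{lem}

\nd Otherwise some $p\in E\cap\Gamma_{ij}$ is an endpoint of a component of $\Gamma_{ij}\bs E$. A blow-up limit at $p$ is then stationary outside a half line, which forces $\sum m_k\nu_k=0$. But $\nu_k\cdot N\ge\cos\beta>0$.\qed

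\section{An upper bound when there is a tunnel}

Let $U_i$ be the component of $D\bs(E\cup\Gamma)$ that contains $S_i$. The competitor below is Liang's. That knots are no obstruction to it is the key observation of \cite{CL} (Proposition 3.2 there). We give the proof for our frames.

\begin{pro}\label{tun}
If $\{i,j,k,l\}=\{1,2,3,4\}$ and $U_i=U_j$, then
$$H^2(E)\le H^2(F_k)+H^2(F_l).$$
\end{pro}

\nd Join $S_i$ to $S_j$ through $D^\circ\bs E$, and close this path outside $D$. We get a polygonal loop $\gamma$ that misses $E\cup\Gamma$ and crosses $\partial D$ exactly twice. With a suitable orientation, its linking numbers with $\partial S_i,\partial S_k,\partial S_l$ are $1,0,0$. The solid angle of $\gamma$, divided by $4\pi$, is a continuous map $\alpha:\R^3\bs\gamma\to\R/\Z$ whose degree on each loop is the linking number.

In a fixed tetrahedron, let $Z$ be the union of the faces $k$ and $l$ with the 1-skeleton $Z^1$. Take a bi-Lipschitz map $\iota:\Gamma\to Z^1$ that respects the labels. Since $F_k$ and $F_l$ are Lipschitz graphs over convex sets, $\iota^{-1}$ extends to a Lipschitz map $\psi:Z\to F_k\cup F_l\cup\Gamma$.

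A parametrization $\lambda:\R/\Z\to Z$ of the boundary of the face $i$ is a homotopy equivalence. The maps $\iota$ and $\lambda\circ\alpha$ from $\Gamma$ to $Z$ agree on the basis $\partial S_i,\partial S_k,\partial S_l$ of $H_1(\Gamma;\Z)$, so they are homotopic. The second one is defined on $E\cup\Gamma$. By Borsuk's homotopy extension theorem, $\iota$ has a continuous extension $f_0:E\cup\Gamma\to Z$.

Take a Lipschitz extension of $\iota$ and a close Lipschitz approximation of $f_0$, both with values in $\R^3$. Glue them with a cut-off function supported very near $\Gamma$, and compose with a Lipschitz retraction of a neighborhood of the polyhedron $Z$ onto $Z$. This gives a Lipschitz extension $f_1:E\cup\Gamma\to Z$ of $\iota$. Now apply Lemma \ref{glob} to a Lipschitz extension of $\psi\circ f_1$.\qed

\section{A lower bound for spanning sets}

\begin{pro}\label{low}
If $E$ spans $\Gamma$, then $H^2(E)>A/2$.
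\end{pro}

\nd With the notation of Lemma \ref{bar}, set $b(p)=(p\cdot N)\cos\beta$. The divergence theorem for the field $x$ gives $2H^2(F_i)=\int_{\partial S_i}b\,dH^1$. Each edge belongs to two triangles, so
\be\label{b}\int_\Gamma b\,dH^1=A.\ee
Apply (\ref{stat}) to $\zeta(d(x)/\e)\,x$, with $\zeta$ as in Lemma \ref{glob}. We get
\be\label{flux} 2H^2(E)=\lim_{\e\to0}\frac1\e\int_E G_\e\,dH^2,\qquad G_\e(x)=-\zeta'(d(x)/\e)\;x\cdot\nabla_Ed(x).\ee
The function $G_\e$ is uniformly bounded and supported in $\{\e\le d\le2\e\}$.

We rewrite the right side as an integral on $\Gamma$. Let $\Gamma'$ be the part of $\Gamma$ at distance at least $\delta$ from the vertices. For $x$ near $\Gamma'$, let $t(x)$ be the arc length coordinate of the nearest point of $\Gamma$. Take a continuous $\vartheta\ge0$, supported in $[-1,1]$, with integral $1$. For $p\in\Gamma'$ and $\e$ small, set
$$J_\e(p)=\frac1{\e^2}\int_{E\cap B(p,4\e)}\vartheta\Big(\frac{t(x)-t(p)}\e\Big)G_\e(x)\,dH^2(x).$$
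By (\ref{up}), $|J_\e|\le C$. Also by (\ref{up}), the part of $E\cap\{d\le2\e\}$ within $2\delta$ of the vertices has measure at most $C\delta\e$. So Fubini's theorem gives
\be\label{fub}\Big|\frac1\e\int_EG_\e\,dH^2-\int_{\Gamma'}J_\e\,dH^1\Big|\le C\delta.\ee
Fix a sequence $\e_n\to0$, and set $J=\liminf J_{\e_n}$ on the open edges. By (\ref{flux}), (\ref{fub}) and Fatou's lemma, and after letting $\delta\to0$,
\be\label{fat} 2H^2(E)\ge\int_\Gamma J\,dH^1.\ee

Let $p$ lie on an open edge. By Lemma \ref{whole}, $p\in E$. Take a subsequence along which $J_{\e_n}(p)$ tends to $J(p)$ and $\e_n^{-1}(E-p)$ converges, as a varifold, to some $\sum m_kH_k$. On $H_k$ the gradient of the distance to the tangent line is $-\nu_k$. Since $\int\vartheta=\int\zeta'=1$, Lemma \ref{bar} gives
\be\label{Jb} J(p)=\sum m_k\,p\cdot\nu_k=(p\cdot N)\sum m_k\cos\theta_k\ge b(p).\ee
With (\ref{b}) and (\ref{fat}), this proves that $H^2(E)\ge A/2$.

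Suppose that equality holds. Then each edge $\Gamma_{ij}$ has a point $p$ where (\ref{Jb}) is an equality. There a blow-up limit is a single half plane of multiplicity one, tangent to $F_i$ or to $F_j$, say to $F_i$. By (A3), near $p$ the set $E$ is a smooth minimal surface with the same boundary as $F_i$. It lies on one side of $F_i$ and is tangent to it at $p$. By Hopf's lemma the two surfaces coincide near $p$, and by Lemma \ref{bar}, $F_i\subset E$.

So every edge lies in a disc $F_i$ contained in $E$. Two discs contain only five edges, hence $E$ contains three discs. But three discs have measure more than $A/2$: in the symmetric case the $F_i$ are congruent, and a face of a tetrahedron is smaller than the sum of the others. This is a contradiction.\qed

\section{Symmetric frames}

\noindent Proof of Theorem \ref{A}. The set $T\cap D$ is minimal \cite{Ta,LM}. Let $E$ be any minimal set that is bounded by $\Gamma$ and spans it. Two discs have measure exactly $A/2$, so Propositions \ref{tun} and \ref{low} show that the four $U_i$ are distinct. We finish with the paired calibration of \cite{LM}.

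Set $p_i=\sqrt{3/8}\,v_i$, so that $|p_i-p_j|=1$, and $h_T(x)=\max_ip_i\cdot x$. Then $\Delta h_T$ is the restriction of $H^2$ to $T$. Define $w=p_i$ on $U_i\cup(\Omega_i\bs D)$ for $i=1,2,3$, and $w=p_4$ elsewhere. This map is locally constant outside the closed set $E\cup(T\bs D)$, which has locally finite measure $H^2$. So it is locally $BV$, and the part $J_w$ of its jump set that lies in $D$ is contained in $E$. Let $n$ be the normal to $J_w$. Since $w=\nabla h_T$ outside $D$,
$$H^2(T\cap D)=(\dv w)(D)=\int_{J_w}(w^+-w^-)\cdot n\,dH^2\le H^2(J_w)\le H^2(E).$$
On the other hand $H^2(E)\le H^2(T\cap D)$, by (\ref{ret}) and Lemma \ref{glob}. Hence $J_w=E$ up to a null set, and $w^+-w^-=n$ almost everywhere on it.

So the measure $Dw$ is symmetric and nonnegative, and $w=\nabla h$ for a convex function $h$ with $h=h_T$ outside $D$. The convex function $h-p_i\cdot x$ vanishes on the open set $\Omega_i\bs D$. Therefore it is nonnegative, and it vanishes wherever $\nabla h=p_i$. It follows that $h=h_T$. Thus $E$ and $T\cap D$ agree up to a null set. Both are closed and reduced, so they are equal.\qed

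\noindent Proof of Corollary \ref{C}. Write $B=B(0,1)$ and $\Gamma=T\cap\partial B$. Suppose that $E_k$ are counterexamples, bounded by $\Gamma_k=\Psi_k(\Gamma)$, where $\Psi_k\to id$ in $C^2$. Lemma \ref{glob}, (\ref{up}) and (\ref{stat}) hold for the $E_k$, with uniform constants. By (\ref{stat}), $E_k$ lies in the convex hull of $\Gamma_k$.

At a point $p$ of an open edge, two small caps of $\partial B$, one on each side, touch $\Gamma_k$ only at $p$. Their planes bound a wedge of angle less than $\pi$ that contains $E_k$. So the proof of Lemma \ref{whole} applies, and $\Gamma_k\subset E_k$.

A subsequence of the $E_k$ converges locally in $B$ to a reduced minimal set, with convergence of the measures (\cite{DJT}, Sections 3 and 4). Let $E$ be the closure of the limit. It has finite measure and lies in the convex hull of $\Gamma$, so $E\cap\partial B\subset\Gamma$. By (\ref{up}), the part of $E_k$ within $\e$ of $\Gamma_k$ has measure at most $C\e$. Hence the lower bound in (A1) passes to the limit, and $E$ spans $\Gamma$. By Theorem \ref{A}, $E=T\cap\overline B$. For large $k$, Theorem 1.1 of \cite{CL} then gives a $\T$ point in $E_k$, a contradiction.\qed

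\section{Straight frames}

In this section $D$ is a tetrahedron with dihedral angles less than $2\pi/3$, and $E$ spans $\Gamma$. We first describe $E$ near the edges and near the vertices. The inequality in the next lemma is called strong stationarity in \cite{GY}.

\begin{lem}\label{edge}
Let $X$ be a $C^1$ field with compact support in a small ball $B$ centered on an open edge. Then
\be\label{strong}\Big|\int_E\dv_EX\,dH^2\Big|\le\int_\Gamma|X|\,dH^1.\ee
Near each point of an open edge, $E$ is one smooth surface with boundary.
\end{lem}

\nd Let $\pi_0$ be the projection on the line of the edge, and let $\eta$ be a cut-off function, equal to $1$ on $B$ and supported in $2B$. For $t>0$ set
$$\rho(x)=x+\eta(x)\big(1-\zeta(d(x)/\e)\big)(\pi_0(x)-x),\qquad f=\rho+t\min(1,d/\e)\,X\circ\rho.$$
The map $\rho$ is $C$-Lipschitz, $f$ fixes $\Gamma$, and $f=id+tX$ on $\{d\ge2\e\}$. Let $\e$ be small. If $d(x)\le\e$ and $X(\rho(x))\ne0$, then $\rho(x)\in\Gamma$, so $f(x)$ lies in the strip $\{y+t'X(y):y\in\Gamma,\ 0\le t'\le t\}$. On the rest of $\{d\le2\e\}$, $f$ is $\rho$ or $(id+tX)\circ\rho$. Apply Lemma \ref{glob} and let $\e\to0$. We get
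$$H^2(E)\le H^2((id+tX)(E))+t\int_\Gamma|X|\,dH^1+O(t^2).$$
This, for $X$ and $-X$, gives (\ref{strong}).

The inequality (\ref{strong}) passes to blow-up limits, where it reads $|\sum m_k\nu_k|\le1$. Since $\nu_k\cdot N\ge\cos\beta>\frac12$, we get $\sum m_k=1$. Now (A3) applies.\qed

\begin{lem}\label{vertex}
For each vertex $a$ there are arbitrarily small $r$ such that $E$ is transverse to $\partial B(a,r)$, and $E\cap\partial B(a,r)$ consists of three arcs that join one point of type $\Y$ to the three edges.
\end{lem}

\nd The field $x-a$ is tangent to the edges at $a$. By Lemma \ref{edge} and (\ref{up}), the usual monotonicity formula holds at $a$, with no boundary term. So a sequence of blow-ups converges to a cone $K$. Outside the three half lines, $K$ is a minimal set with multiplicity one (\cite{DJT}, Sections 3 and 4). Its support contains the half lines by (A1), and it satisfies (\ref{strong}). As in Lemma \ref{edge}, it is a single sheet along each half line.

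Thus the link of $K$ is a finite geodesic net $\mathcal N$ in a convex spherical triangle $\Delta$ with angles less than $2\pi/3$. One arc, which we call a leg, ends at each corner. At the other vertices, which we call junctions, three arcs meet at angles $2\pi/3$. Each component of $\mathcal N$ lies in the convex hull of its corners, so it has at least two of them. Hence $\mathcal N$ is connected. It misses the open sides of $\Delta$, since a side that it touched would be a component. The components of $\Delta\bs\mathcal N$ are then convex polygons.

Consider the polygon along one side of $\Delta$. If it has $k$ junctions, and angles $\alpha,\alpha'$ at the two corners, its area is $\alpha+\alpha'-k\pi/3>0$. Summing over the three sides, we get $k_1+k_2+k_3<6$. The inner end of a leg belongs to two of these polygons. So two legs end at the same junction. The third arc at this junction separates the same two convex polygons as the third leg, and hence it is the third leg. So $\mathcal N$ is a tripod.

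The lemma now follows from (A3) and from the regularity of minimal sets close to a plane or to a $\Y$ set \cite{DJT,DEpi}, applied to the converging blow-ups near the unit sphere.\qed

\noindent Proof of Theorem \ref{B}. Suppose that $E$ has no $\T$ point. We follow the $\Y$ curves, as in Section 18 of \cite{DJT}. Remove four balls given by Lemma \ref{vertex}. By Taylor's theorem and Lemma \ref{edge}, the remaining $\Y$ points form a compact 1-manifold with one endpoint on each sphere. After renumbering, one arc goes from the sphere at $a_1$ to the sphere at $a_2$, and another from $a_3$ to $a_4$.

At a $\Y$ point, list with repetitions the components of $D\bs E$ that contain the three local sectors. This unordered list is constant along each arc. On the sphere at $a_i$ it is $(U_j)_{j\ne i}$. Hence $U_1=U_2$ and $U_3=U_4$. We apply Proposition \ref{tun} twice and add, and we get $2H^2(E)\le A$. This contradicts Proposition \ref{low}.\qed

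\begin{rem}
The last two sentences do not use the bound on the angles. So on any tetrahedron, a spanning set with $U_1=U_2$ and $U_3=U_4$ fails to be minimal. This applies to $E_0$ and to the knotted example in Section 3 of \cite{Li}, however they are placed.
\end{rem}

\part{A stationary film without a point of type $\T$}

\section{Introduction}

We look for a set $M$ that is symmetric in the planes $\{x_1=0\}$ and $\{x_2=0\}$, with $W_i\subset\{x_i=0\}$. A quarter of $\Sigma$ is then a minimal square with one corner at infinity, whose sides are planar lines of curvature. Its Gauss image is bounded by four circular arcs, and this determines its Weierstrass data. Huff used this method for compact films with Hardt's topology, bounded by modified tetrahedral wires \cite{Hu}.

For a film without boundary there is one period to close, and the only parameter is $s$. We show that the period changes sign between $s=1/2$ and $s=1/\sqrt2$.

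\section{A family of minimal squares}

Let $\frac12\le s\le1/\sqrt2$, $c=\sqrt{1-2s^2}$, $\sigma=\sqrt{1-s^2}$ and $\xi=(s,-s,c)$. For a complex number $g$ set
$$n(g)=\frac{(2\re g,\,-2\im g,\,|g|^2-1)}{|g|^2+1}.$$
The set $\{n_1=s\}$ is the circle $g=(1+\sigma e^{i\theta})/s$. On it we take the arc
\be\label{arc} n=(s,-\sigma\sin\phi,\sigma\cos\phi),\qquad 0\le\phi\le\phi_0=\arcsin(s/\sigma).\ee
It runs counterclockwise from $q_0=(1+\sigma)/s$ to $q=s(1+i)/(1-c)$, where $n(q)=\xi$. Except for $q$, it lies in $\{0\le\arg g<\pi/4\}$. The segment $[0,q_0]$, this arc, and their mirror images in the diagonal bound a Jordan domain $G_s$ in the first quadrant.

Let $Q$ be the open square with corners $0,1,w_0=1+i,i$. Map the lower half of $Q$ conformally onto the lower half of $G_s$, and reflect in the diagonal. We get a conformal map $g=g_s:Q\to G_s$ that sends the corners to $0,q_0,q,iq_0$, with $g(i\bar w)=i\,\overline{g(w)}$. The angles of $G_s$ at $0,q_0,iq_0$ are right angles. By Schwarz reflection, $g$ is holomorphic, with $g'\ne0$, near $Q^*=\overline Q\bs\{w_0\}$.

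The Jordan curves $\partial G_s$ have parametrizations that depend continuously on $s\in[\frac12,1/\sqrt2]$. By Rad\'o's theorem (\cite{Po}, Theorem 2.11), $g_s$ depends continuously on $s$, uniformly on $\overline Q$. By reflection,
\be\label{cont} g_s\mbox{ and }g_s'\mbox{ are continuous in $s$, uniformly on compact subsets of }Q^*.\ee

Define
\be\label{W} X(w)=\re\int_0^w\big(1-g^2,\,-i(1+g^2),\,2g\big)\frac{dw}{g'}.\ee
This is a conformal minimal immersion of $Q^*$, with unit normal $n(g)$. The symmetry of $g$ gives
\be\label{sym} X(i\bar w)=(X_2(w),X_1(w),-X_3(w)).\ee

On the side $[0,1]$, $t=g(w)$ increases from $0$ to $q_0$, and $d\mu=dw/g'$ is a positive measure. There
\be\label{I} dX=(1-t^2,0,2t)\,d\mu.\ee
So $X(1)=(P,0,h)$, where
$$P=P(s)=\int(1-t^2)\,d\mu,\qquad h=\int2t\,d\mu>0.$$
On the side $[1,w_0)$, $dw/g'$ is a positive multiple of $ie^{-i\theta}$. Substituting $g=(1+\sigma e^{i\theta})/s$, we find
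$$\re\Big[ie^{-i\theta}\big(1-g^2,-i(1+g^2),2g\big)\Big]=\frac1\sigma\big(0,\,|g|^2-1,\,2\im g\big).$$
Hence, with $\phi$ as in (\ref{arc}) and $l$ the arc length of the image,
\be\label{II} dX=(0,\cos\phi,\sin\phi)\,dl\quad\mbox{on }[1,w_0).\ee
In particular this side is mapped into the plane $\{x_1=P\}$.

\begin{lem}\label{end}
Let $s<1/\sqrt2$, and let $\ell=\arccos(-s^2/\sigma^2)<\pi$.

1) The function $|n-\xi|\,|\nabla X|$ is bounded on $Q$.

2) In the coordinate $z=(w_0-w)^{-2\ell/\pi}$, we have $X=L(z)+o(|z|)$ and $DX=L+o(1)$ as $z\to\infty$. Here $L$ is a linear similarity from a sector of angle $\ell$ onto the face $\{\xi\cdot x=0,\ x_1\ge0,\ x_2\ge0\}$ of $T_s$.
\end{lem}

\nd On the unit sphere, the gradients of $n_1$ and $-n_2$ at $\xi$ have length $\sigma$ and inner product $-s^2$. So they make the angle $\ell$. Near $q$, the complement of $G_s$ is $\{n_1\le s,\ -n_2\le s\}$. Hence the angle of $G_s$ at $q$ is $\pi+\ell$.

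Put $\kappa=2+2\ell/\pi$, and take a M\"obius map $m$ that sends $q$ to $0$ and the two circles to lines. By reflection, $(m\circ g)^{1/\kappa}$ extends conformally to a neighborhood of $w_0$. So, for some $\lambda\ne0$,
$$g-q=O(|w_0-w|^\kappa),\qquad g'=(\lambda+o(1))(w_0-w)^{\kappa-1}.$$
This gives 1). It also shows that the form in (\ref{W}) is $(V+o(1))\,dz$, where $V\ne0$ is a complex vector with $V\cdot V=0$. So $L(z)=\re(Vz)$ is a similarity, defined on a sector of angle $\ell<\pi$. By (\ref{II}) and (\ref{sym}), the sides of its image have the directions $(0,c,s)$ and $(c,0,-s)$. These are the sides of the face in 2).\qed

\section{The period problem}

\begin{pro}\label{per}
There is $s\in(1/2,1/\sqrt2)$ such that $P(s)=0$.
\end{pro}

\nd By (\ref{cont}), $P$ is continuous. Let $s<1/\sqrt2$.

Since $X$ is minimal, the vector valued form $n\times dX$ is closed. Hence so is
$$\omega=\big((n-\xi)\times dX\big)_1=(n_2+s)\,dX_3-(n_3-c)\,dX_2.$$
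By Lemma \ref{end}, $\omega$ is bounded on $Q$. So it has the same integral along the two halves of $\partial Q$ that go from $0$ to $w_0$. By (\ref{sym}), (\ref{I}) and (\ref{II}),
$$\begin{array}{ll}
\omega=2st\,d\mu&\mbox{from }0\mbox{ to }1,\\[2pt]
\omega=(s\sin\phi+c\cos\phi-\sigma)\,dl&\mbox{from }1\mbox{ to }w_0,\\[2pt]
\omega=\big(1+t^2-2st+c(1-t^2)\big)\,d\mu\quad&\mbox{from }0\mbox{ to }i,\mbox{ where }g=it,\\[2pt]
\omega=0&\mbox{from }i\mbox{ to }w_0.
\end{array}$$
The second line is nonpositive, because $s^2+c^2=\sigma^2$. Therefore
\be\label{neg} cP(s)\le-\int(1+t^2-4st)\,d\mu.\ee
For $s=\frac12$ the integrand is $(1-t)^2$, so $P(\frac12)<0$.

Next consider the function $\xi\cdot X$. Its differential $(\xi-n)\cdot dX$ is bounded, and by (\ref{sym}) it vanishes on the diagonal of $Q$. So it tends to $0$ at $w_0$. Its value at $1$ is $sP+ch$. By (\ref{II}),
$$sP+ch=\int_{[1,w_0)}(s\cos\phi-c\sin\phi)\,dl\ \ge\ \sigma\int_{[1,\,1+i/2]}\sin(\phi_0-\phi)\,dl.$$
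Let $s\to1/\sqrt2$. By (\ref{cont}), the right side has a positive limit and $h$ stays bounded, while $c\to0$. So $P(s)>0$ for $s$ near $1/\sqrt2$. The intermediate value theorem completes the proof.\qed

\section{The example}

We fix $s$ as in Proposition \ref{per}.

\begin{lem}\label{emb}
The map $X$ is a proper embedding of $Q^*$ into $\{x_1\ge0,\ x_2\ge0\}$. The function $X_1$ vanishes exactly on the two vertical sides, and $X_2$ exactly on the two horizontal sides.
\end{lem}

\nd Properness follows from Lemma \ref{end}. On $[0,1]$, $X_1$ increases from $0$ and then decreases to $P=0$. On $[i,w_0)$ it increases from $0$. On the vertical sides it is $0$. Near $w_0$ it is $O(|w_0-w|^{-2\ell/\pi})$, and $2\ell/\pi<2$. By the Phragm\'en--Lindel\"of principle in a right angle, the harmonic function $X_1$ is positive in $Q$. The statement on $X_2$ follows from (\ref{sym}).

Since $n_1>0$ in $Q$, the map $\Pi=(X_2,X_3)$ is a local diffeomorphism there. By Lemma \ref{end}, it is proper on $Q^*$. Along the boundary path $w_0,i,0,1,w_0$, the function $X_3$ increases strictly from $-\infty$ to $+\infty$. So $\Pi$ maps this path injectively onto a graph $\{x_2=f(x_3)\}$.

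The number of preimages under $\Pi$ is constant on each side of this graph. It is $0$ where $x_2<f(x_3)$, because $X_2\ge0$. It is $1$ on the other side, as Lemma \ref{end} shows for distant points. Since $\Pi$ is open on $Q$, no point of $Q$ is mapped to the graph. So $\Pi$, and hence $X$, is injective.\qed

\noindent Proof of Theorem \ref{D}. By Schwarz reflection, $X$ extends to a minimal immersion of the square $[-1,1]^2$ without its corners, with
$$X(-\bar w)=(-X_1,X_2,X_3)(w),\qquad X(\bar w)=(X_1,-X_2,X_3)(w).$$
By Lemma \ref{emb}, the only coincidences are $X(1+i\tau)=X(-1+i\tau)$ and $X(\tau+i)=X(\tau-i)$, for $|\tau|<1$. So the image $\Sigma$ is a properly embedded torus minus a point. It is smooth outside the image $\gamma_1$ of the vertical sides and the image $\gamma_2$ of the horizontal sides.

By (\ref{II}), $\gamma_1$ is a convex graph over the $x_2$ axis, contained in $\{x_1=0,\ x_3\ge h\}$. Let $W_1$ be the closed part of the plane $\{x_1=0\}$ above $\gamma_1$. The rest of $\Sigma\cap\{x_1=0\}$ is $X([-i,i])$, which lies in $\{x_3\le0\}$. So $W_1\cap\Sigma=\gamma_1$. In the same way, let $W_2\subset\{x_3\le-h\}$ be the closed part of $\{x_2=0\}$ below $\gamma_2$. The curves $\gamma_1,\gamma_2$ are two generators of the torus that cross only at the puncture. So $M$ has the topology of $E_0$, as it is described in Section 3 of \cite{Li}.

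All faces of $M$ are minimal, so stationarity reduces to the balance of conormals. At a point of $\gamma_1$ with tangent $(0,\cos\phi,\sin\phi)$, the inner conormal of $W_1$ is $u=(0,-\sin\phi,\cos\phi)$. By (\ref{arc}), the normal of the sheet in $\{x_1\ge0\}$ is $se_1+\sigma u$, where $e_1=(1,0,0)$. So its inner conormal is $\sigma e_1-su$. That of the mirror sheet is $-\sigma e_1-su$. The three conormals are distinct, and
$$(\sigma e_1-su)+(-\sigma e_1-su)+2s\,u=0.$$
By (\ref{sym}) the same holds along $\gamma_2$. This proves 1), 2) and 3).

Finally, by Lemma \ref{end}, the four quarters of $r^{-1}\Sigma$ converge with multiplicity one to the four faces of weight $1$ in (\ref{Ts}). The curves $r^{-1}\gamma_i$ converge to the edges of $T_s$, so the $r^{-1}W_i$ converge to its two other faces. This is 4).\qed

\begin{rem}
The film $M$ is unstable. Indeed $n_3\ge c>0$ on the arc (\ref{arc}), so the Gauss map sends a compact smooth piece of $\Sigma$ bijectively onto a cap larger than a hemisphere. Also, by (\ref{neg}), the construction does not close up for $s=1/2$. Thus global regularity near $T$ may well hold for stationary films with equal tensions, but a proof would have to use the values of the tensions.
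\end{rem}

\begin{thebibliography}{99}

\bibitem{AlB} W. K. Allard, On the first variation of a varifold: boundary behavior, Ann. of Math. 101 (1975), 418--446.

\bibitem{BPP} G. Bellettini, M. Paolini and F. Pasquarelli, Triple covers and a non-simply connected surface spanning an elongated tetrahedron and beating the cone, Interfaces Free Bound. 20 (2018), 407--436.

\bibitem{CL} M. Caselli and Z. Lihn, Tetrahedral points and classification of Almgren-minimizing sets in $\R^3$, arXiv:2610.24362.

\bibitem{CES} M. Colombo, N. Edelen and L. Spolaor, The singular set of minimal surfaces near polyhedral cones, J. Differential Geom. 120 (2022), 411--503.

\bibitem{DJT} G. David, H\"older regularity of two-dimensional almost-minimal sets in $\R^n$, Ann. Fac. Sci. Toulouse Math. 18 (2009), 65--246.

\bibitem{DEpi} G. David, $C^{1+\alpha}$-regularity for two-dimensional almost-minimal sets in $\R^n$, J. Geom. Anal. 20 (2010), 837--954.

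\bibitem{DS} G. David and S. Semmes, Uniform rectifiability and quasiminimizing sets of arbitrary codimension, Mem. Amer. Math. Soc. 144 (2000), no. 687.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, Elliptic partial differential equations of second order, 2nd edition, Springer, 1983.

\bibitem{GY} R. Gulliver and S. Yamada, Area density and regularity for soap film-like surfaces spanning graphs, Math. Z. 253 (2006), 315--331.

\bibitem{Hu} R. Huff, An immersed soap film of genus one, Comm. Anal. Geom. 19 (2011), 601--631.

\bibitem{LM} G. Lawlor and F. Morgan, Paired calibrations applied to soap films, immiscible fluids, and surfaces or networks minimizing other norms, Pacific J. Math. 166 (1994), 55--83.

\bibitem{Li} X. Liang, Global regularity for minimal sets near a $\T$-set and counterexamples, Rev. Mat. Iberoam. 30 (2014), 203--236. We use the numbering of arXiv:1112.3565.

\bibitem{Po} Ch. Pommerenke, Boundary behaviour of conformal maps, Springer, 1992.

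\bibitem{SW} B. Solomon and B. White, A strong maximum principle for varifolds that are stationary with respect to even parametric elliptic functionals, Indiana Univ. Math. J. 38 (1989), 683--691.

\bibitem{Ta} J. E. Taylor, The structure of singularities in soap-bubble-like and soap-film-like minimal surfaces, Ann. of Math. 103 (1976), 489--539.

\end{thebibliography}

\end{document}
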